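\documentclass[12pt,a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BM}{{\mathbb M}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\CI}{{\mathcal I}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CZ}{{\mathcal Z}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\ep}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\begin{document}
\title{Local complete intersection $\GL_p\times\GL_q$-orbit closures
in flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We determine all orbit closures of $\GL_p\times\GL_q$ in the flag variety of
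$\BC^{p+q}$ which are local complete intersections. They are those whose clans
avoid $51$ explicit patterns. This proves the conjecture of Woo and Wyser that
the property is characterized by pattern avoidance.
\end{abstract}

\section{Introduction and the main result}

All varieties considered here are complex and reduced, and we abbreviate
``local complete intersection'' to ``lci''.
Let $V=V_+\oplus V_-$ be a vector space with $\dim V_+=p$ and $\dim V_-=q$,
and put $n=p+q$. The symmetric subgroup $K=\GL(V_+)\times\GL(V_-)$ of $\GL(V)$
has finitely many orbits in the variety $\Fl(V)$ of complete flags, and they
are indexed by clans \cite{MO}, \cite{Yam}.
A \emph{clan} is a partition of $\{1,\ldots,n\}$ into \emph{blocks}, each of
which is either an \emph{arc} $(s,t)$ with left end $s$ and right end $t>s$,
or a \emph{sign}, that is, a single position marked $+$ or $-$.
We say that a block has \emph{type} $\ep\in\{+,-\}$ if it is an arc or the
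sign $\ep$. Thus an arc has both types. One requires $p$ blocks of type $+$
and $q$ blocks of type $-$.
A clan is written as a word in which the two ends of an arc carry the same
number. For instance, $1{+}212$ has the arcs $(1,4)$ and $(3,5)$.
A \emph{pattern} of a clan $\gamma$ is a clan obtained by deleting some blocks
and renumbering the positions, and $\gamma$ \emph{avoids} the clans which are
not among its patterns.
We write $\CO_\gamma$ for the orbit indexed by $\gamma$ and $Y_\gamma$ for its
closure.

The singularities of the varieties $Y_\gamma$ are closely related to the
representations of the group $U(p,q)$, see \cite{LV}.
McGovern \cite{McG} characterized the smooth ones by pattern avoidance.
Woo and Wyser \cite{WW} did the same for the lci property among the clans
avoiding $1212$, for which $Y_\gamma$ is a Richardson variety.
They conjectured that the lci property is characterized by pattern avoidance
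for arbitrary clans, although they showed that the Gorenstein property is not.
The conjecture is discussed again by Woo, Wyser and Yong in
\cite[Section~7]{WWY}, where it is noted that there was not even a conjectural
list of the patterns. The corresponding problem for Schubert varieties in
$\Fl(V)$ was solved by \'Ulfarsson and Woo \cite{UW}.

Our main result describes all lci varieties $Y_\gamma$.
Let $s(A)$ and $t(A)$ be the smallest and the largest position of a block $A$.
We say that $A$ \emph{starts} at $s(A)$ and \emph{ends} at $t(A)$.
An arc $(s,t)$ \emph{covers} $A$ if $s<s(A)$ and $t(A)<t$.
Two arcs $(a,c)$ and $(b,d)$ \emph{cross} if $a<b<c<d$.
We write $A\prec B$ if $s(A)<s(B)$ and $t(A)<t(B)$.
Three distinct blocks $A$, $B$, $C$ form a \emph{fork} if, for some $\ep$,
the block $A$ has type $\ep$, both $B$ and $C$ have type $-\ep$, and
$$
(A\prec B\text{ and }A\prec C)\qquad\text{or}\qquad
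(B\prec A\text{ and }C\prec A).
$$

\begin{thm} \label{main}
The variety $Y_\gamma$ is lci if and only if the clan $\gamma$ satisfies the
following two conditions:
\begin{enumerate}
\item[(A)] If $(a,c)$ and $(b,d)$ are arcs with $a<b<c<d$, then no block ends
strictly between $a$ and $b$, and no block starts strictly between $c$ and $d$.
\item[(B)] No arc covers all three blocks of a fork.
\end{enumerate}
\end{thm}

Expressed in terms of patterns, this proves the conjecture and provides the
list.

\begin{thm} \label{main2}
The variety $Y_\gamma$ is lci if and only if $\gamma$ avoids the clans
\begin{gather*}
1{+}212,\quad 122313,\quad 121323,\\
1{+}{+}{-}1,\\
1{+}{+}221,\quad 1{+}{-}221,\quad 1{+}22{-}1,\quad 1{+}2{-}21,\\
1{+}23321,\quad 1{+}23231,\quad 1{+}22331,\quad 12{+}2331,\quad 122{+}331,\\
12233441,\quad 12234431,\quad 12234341,\quad 12342341,\quad 12342431,
\end{gather*}
and those obtained from them by reversing the word, by exchanging $+$ and $-$,
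or by both. These are $51$ clans, and none is a pattern of another.
\end{thm}

The $35$ of these clans which have no crossing arcs give back the criterion of
\cite{WW}. For $q=2$ only six of the $51$ can occur, namely $1{+}212$,
$1{+}{+}{-}1$, $1{+}{+}221$ and their reversals.

In Section~2 we recall the rank conditions describing $Y_\gamma$ and deduce
Theorem~\ref{main2} from Theorem~\ref{main}.
In Section~3 we show that the lci property passes to patterns.
The necessity of (A) and (B) is proved in Section~4 and their sufficiency in
Section~5. The commutative algebra that we use can be found in \cite{Mat}.

\section{Clans and rank conditions}

Let $\pi_\ep:V\to V_\ep$ denote the projection along $V_{-\ep}$.
A basis $(v_1,\ldots,v_n)$ of $V$ is \emph{adapted} to a clan $\gamma$ if
\begin{itemize}
\item $v_i\in V_\ep$ whenever $\gamma$ has the sign $\ep$ at the position $i$;
\item $v_t=\pi_+(v_s)$ for any arc $(s,t)$ of $\gamma$.
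\end{itemize}
The orbit $\CO_\gamma$ consists of the flags $F=(F_i)$ with
$F_i=\langle v_1,\ldots,v_i\rangle$ for some adapted basis \cite{Yam}.
Given such a basis and a block $A$, we put $V_A=\langle v_i\mid i\in A\rangle$.
These subspaces are stable under $\pi_+$ and $\pi_-$, and
$F_i=\bigoplus_A(F_i\cap V_A)$.

Exchanging $V_+$ and $V_-$ exchanges the signs in a clan. Passing from $F$ to
the flag of annihilators in $V^*=V_+^*\oplus V_-^*$ reverses the clan.
Hence these two operations preserve $Y_\gamma$ up to isomorphism. They also
preserve the conditions (A) and (B).

For any flag $F$ and $0\leq i\leq j\leq n$ we set
$$
r_\ep(F;i)=\dim\pi_\ep(F_i),\qquad
r(F;i,j)=\dim\bigl((\pi_+(F_i)+F_j)/F_j\bigr).
$$
Since $\pi_+(F_i)+F_i=\pi_+(F_i)\oplus\pi_-(F_i)$, we have
\begin{equation} \label{diag}
r(F;i,i)=r_+(F;i)+r_-(F;i)-i.
\end{equation}
On the orbit $\CO_\gamma$ these functions take the values
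\begin{align*}
r_\ep(\gamma;i)&=\#\{\text{blocks $A$ of type $\ep$ with $s(A)\leq i$}\},\\
r(\gamma;i,j)&=\#\{\text{arcs $(s,t)$ with $s\leq i$ and $j<t$}\}.
\end{align*}
By a theorem of Wyser \cite[Corollary~1.3]{Wys}, a flag $F$ belongs to
$Y_\gamma$ if and only if
\begin{equation} \label{ranks}
r_\ep(F;i)\leq r_\ep(\gamma;i)\quad\text{and}\quad r(F;i,j)\leq r(\gamma;i,j)
\qquad\text{for all $\ep$ and $i\leq j$}.
\end{equation}
We use this only as a description of the set $Y_\gamma$.
We also need Yamamoto's dimension formula \cite[2.3]{Yam}:
\begin{equation} \label{yam}
\codim Y_\gamma=pq-\sum_{\text{arcs }(s,t)}(t-s)
+\#\{\text{pairs of crossing arcs}\}.
\end{equation}

For distinct blocks $A$ and $B$, let $c(A,B)=c(B,A)$ be the codimension of the
orbit indexed by the pattern consisting of $A$ and $B$.
By \eqref{yam} its values are as follows, for either sign $\ep$:
\begin{equation} \label{table}
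\begin{array}{c|ccc|cccc|c}
\text{pattern}&\ep\ep&1\ep1&1221&\ep({-}\ep)&\ep11&11\ep&1212&1122\\ \hline
c(A,B)&0&0&0&1&1&1&1&2
\end{array}
\end{equation}

\begin{lem} \label{normal}
Let $F\in\CO_\gamma$ be given by an adapted basis. Let $S\subseteq K$ be the
torus of all automorphisms acting on each $V_A$ by a scalar, and let $\chi_A$
be its character on $V_A$. Then $S$ fixes $F$, and each weight of $S$ in the
normal space to $\CO_\gamma$ at $F$ has the form $\chi_A-\chi_B$ with $A\neq B$.
The multiplicities of $\chi_A-\chi_B$ and $\chi_B-\chi_A$ add up to $c(A,B)$.
In particular, $\codim Y_\gamma$ is the sum of the numbers $c(A,B)$ over the
unordered pairs of blocks.
\end{lem}

\begin{proof}
The torus $S$ fixes $F$ as $F_i=\bigoplus_A(F_i\cap V_A)$.
The normal space is $\End(V)/(\mathfrak b+\mathfrak k)$, where $\mathfrak b$
consists of the endomorphisms preserving $F$, and $\mathfrak k$ of those
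commuting with $\pi_+$. Each of $\mathfrak b$ and $\mathfrak k$ is the direct
sum of its intersections with the spaces $\Hom(V_A,V_B)$.
Hence the normal space is a direct sum of quotients $N_{A,B}$ of these spaces,
and $N_{A,B}$ does not change when blocks other than $A$ and $B$ are deleted.
The orbit of a clan with one block is open, so $N_{A,A}=0$.
For $A\neq B$ it follows that $N_{A,B}\oplus N_{B,A}$ is the normal space for
the pattern consisting of $A$ and $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}, assuming Theorem~\ref{main}]
The conditions (A) and (B) are inherited by patterns, so we have to list the
minimal clans violating one of them.
A violation of (A) involves three blocks. Up to the two symmetries, the third
block is a plus sign between $a$ and $b$, an arc lying between $a$ and $b$, or
an arc which starts before $a$ and ends between $a$ and $b$.
This gives the first row of the list, which represents $7$ clans.

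A violation of (B) gives a pattern $1\delta1$, where the three blocks of
$\delta$ form a fork. It is minimal exactly when $\delta$ satisfies (A).
Up to the symmetries, the possibilities for $\delta$ are the following.
\begin{itemize}
\item With no arc: ${+}{+}{-}$, representing $4$ clans.
\item With one arc: ${+}{+}22$, ${+}{-}22$, ${+}22{-}$ and ${+}2{-}2$,
representing $14$ clans.
\item With two arcs: if the arcs are nested or cross, the sign must be the first
or the last letter, and otherwise it may be anywhere. This gives $8+10=18$
clans.
\item With three arcs: among the $15$ matchings, three violate (A), and
$233442$, $234342$, $234423$, $234432$ are not forks. There remain $8$ clans.
\end{itemize}
These are the other four rows, and $7+4+14+18+8=51$.
\end{proof}

\section{Fixed points in local complete intersections}

Let $Y$ be an irreducible closed subvariety of $X=\Fl(V)$ with ideal sheaf $\CI$.
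For $y\in Y$ we put $C_y=\CI_y/\mm_y\CI_y$, where $\mm_y$ is the maximal ideal
of the local ring of $X$ at $y$. At a smooth point of $Y$ this is the dual of
the normal space. If $Y$ is lci, then $\CI/\CI^2$ is locally free on $Y$ and the
spaces $C_y$ are its fibres.
We recall that for a diagonalizable subgroup $S$ of $\GL(V)$, the fixed point
set $X^S$ is smooth and its tangent space at $y$ is $(T_yX)^S$.

\begin{lem} \label{fixed}
Assume that $Y$ is lci and stable under a diagonalizable subgroup $S$ of
$\GL(V)$.
\begin{enumerate}
\item[(1)] If $y$ and $y'$ lie in the same connected component of $Y^S$, then
the $S$-modules $C_y$ and $C_{y'}$ are isomorphic.
\item[(2)] Let $U$ be an irreducible open subset of $X^S$ such that the set
$Z=Y\cap U$ is irreducible and contains a smooth point of $Y$.
Then the variety $Z$ is lci.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The restriction of the equivariant bundle $\CI/\CI^2$ to $Y^S$ is the direct
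sum of its weight subbundles, and their ranks are locally constant.

(2) By (1), the number $e=\dim(C_y)^S$ is the same for all $y\in Z$.
Let $\CZ$ be the scheme-theoretic intersection of $Y$ and $U$, and let $y\in Z$.
The point $y$ has an $S$-stable affine neighbourhood in $X$, since $S$ acts
linearly in the Pl\"ucker embedding. In the ideal of $Y$ on this neighbourhood
we choose weight vectors $f_1,\ldots,f_c$ whose classes form a basis of $C_y$,
numbered so that the invariant ones are $f_1,\ldots,f_e$.
By Nakayama's lemma, $f_1,\ldots,f_c$ generate $\CI_y$.
A function of non-trivial weight vanishes on $X^S$.
Hence $\CZ$ is defined in $U$, near $y$, by $f_1,\ldots,f_e$.

If $y$ is a smooth point of $Y$, then the differentials of $f_1,\ldots,f_e$ at
$y$ are linearly independent. As they are invariant, they remain independent on
$(T_yX)^S=T_yU$. So $\CZ$ is smooth of codimension $e$ in $U$ at such a point.
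Since $Z$ is irreducible, the scheme $\CZ$ is generically reduced and has
codimension $e$ everywhere. It is locally defined by $e$ equations, so it is lci
and in particular Cohen--Macaulay. A generically reduced Cohen--Macaulay scheme
is reduced, and therefore $\CZ=Z$.
\end{proof}

We apply the lemma to a smaller flag variety, realized inside a fixed point set
in $\Fl(V)$. This way of viewing patterns is known for Schubert varieties from
the work of Billey and Braden \cite{BB}.

\begin{prop} \label{patterns}
If $Y_\gamma$ is lci and $\gamma'$ is a pattern of $\gamma$, then $Y_{\gamma'}$
is lci.
\end{prop}

\begin{proof}
We may assume that $\gamma'$ is obtained by deleting one block $D$.
Let $F\in\CO_\gamma$ be given by an adapted basis and put
$V'=\bigoplus_{A\neq D}V_A$. Let $S\subseteq K$ be generated by the involution
equal to $1$ on $V'$ and to $-1$ on $V_D$.
The connected component of $X^S$ containing $F$ is identified with
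$\Fl(V')\times\Fl(V_D)$ by
$$
(F',F'')\longmapsto(F'_{i'}\oplus F''_{i''})_{0\leq i\leq n},\qquad
i''=\#(D\cap\{1,\ldots,i\}),\quad i'=i-i''.
$$
Let $\CO_D\subseteq\Fl(V_D)$ be the orbit of the clan with the single block $D$.
It is open, so $U=\Fl(V')\times\CO_D$ is open in $X^S$.

The functions $r_\ep$ and $r$ are additive with respect to $V=V'\oplus V_D$, and
the contribution of $F''$ is constant on $\CO_D$.
Moreover, every pair $0\leq i'\leq j'\leq\dim V'$ comes from a pair $i\leq j$.
Thus on $U$ the inequalities \eqref{ranks} for $\gamma$ are equivalent to the
inequalities \eqref{ranks} for $F'$ and $\gamma'$, and
$$
Y_\gamma\cap U=Y_{\gamma'}\times\CO_D
$$
as sets. This set is irreducible and contains the smooth point $F$ of $Y_\gamma$.
It is lci by Lemma~\ref{fixed}(2). As $\CO_D$ is smooth, $Y_{\gamma'}$ is lci
as well.
\end{proof}

\section{Degrees of equations at a closed orbit}

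In this section $\gamma$ is a clan such that $Y_\gamma$ is lci, and we prove
that it satisfies (A) and (B). We use the grading of the ideal of $Y_\gamma$ at
a torus fixed point. Such gradings were used to restrict the equations of orbit
closures of quiver representations in \cite[Section~4]{LZ}. Minimal generators
of Schubert determinantal ideals are detected by evaluation at suitable sparse
matrices in \cite{GY}, and we proceed similarly.

An \emph{orientation} of $\gamma$ is a sequence $\tau\in\{+,-\}^n$ which agrees
with the signs of $\gamma$ and takes opposite values at the two ends of each arc.
Given $\tau$, we choose a basis $e_1,\ldots,e_n$ of $V$ with $e_i\in V_{\tau_i}$.
The flags determined by the bases
$$
g_i=e_i+\sum_{j>i}x_{ij}e_j,\qquad 1\leq i\leq n,
$$
form an open subset of $\Fl(V)$, which is an affine space with coordinates
$x_{ij}$, $i<j$. Axes and planes will mean coordinate axes and coordinate planes
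in this space. The definition of an adapted basis gives the following fact.
\begin{enumerate}
\item[$(*)$] Let $M$ be a set of pairwise disjoint pairs $i<j$ with
$\tau_i\neq\tau_j$. A point whose non-zero coordinates are exactly the $x_{ij}$
with $(i,j)\in M$ lies in the orbit of the clan which has the arcs $M$ and
agrees with $\tau$ elsewhere.
\end{enumerate}
In particular, the subspace $\Lambda$ spanned by the axes of $x_{st}$, where
$(s,t)$ runs through the arcs of $\gamma$, has its general point in $\CO_\gamma$.
Hence $\Lambda\subseteq Y_\gamma$.

The torus of automorphisms diagonal in the basis $(e_i)$ is contained in $K$.
Thus the ideal $I$ of $Y_\gamma$ in $\BC[x_{ij}]$ is homogeneous for the
$\BZ^n$-grading with
$$
\deg x_{ij}=\eta_i-\eta_j,
$$
where $\eta_1,\ldots,\eta_n$ is the standard basis of $\BZ^n$.
This grading refines the positive grading in which $x_{ij}$ has degree $j-i$.
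We fix a minimal set of homogeneous generators of $I$ and refer to its elements
simply as \emph{generators}. Their classes form a basis of the space $C_0$ at
the origin. The \emph{weight} of a generator is the image of its degree under
the homomorphism sending $\eta_i$ to $\chi_A$, where $A$ is the block
containing $i$. Note that the characters $\chi_A$ are linearly independent.

\begin{lem} \label{weights}
Each generator has weight $\chi_A-\chi_B$ for some blocks $A\neq B$, and at most
$c(A,B)$ generators have this weight.
\end{lem}

\begin{proof}
A general point $F$ of $\Lambda$ has an adapted basis with
$V_A=\langle e_i\mid i\in A\rangle$. The corresponding torus $S$ of
Lemma~\ref{normal} fixes $\Lambda$ pointwise. By Lemma~\ref{fixed}(1), the
$S$-module $C_0$ is isomorphic to $C_F$, which is dual to the normal space
described in Lemma~\ref{normal}.
\end{proof}

\begin{lem} \label{axes}
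\begin{enumerate}
\item[(1)] Let $(s,t)$ be an arc of $\gamma$ and let $s\leq i<j\leq t$ with
$\tau_i=\tau_s$ and $\tau_j=\tau_t$. Then the axis of $x_{ij}$ lies in
$Y_\gamma$.
\item[(2)] If $Y_\gamma$ contains the axes of two coordinates $x$ and $x'$ but
not their plane, then some generator has degree $m\deg x+m'\deg x'$ with
$m,m'\geq1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By $(*)$, the non-zero points of the axis belong to the orbit of a clan
$\tau^{ij}$ with the single arc $(i,j)$. Let $\ep=\tau_i$, and regard $\tau$ as
a clan without arcs. Then $r_\ep(\tau^{ij};u)=r_\ep(\tau;u)$ for all $u$.
The difference $r_{-\ep}(\tau^{ij};u)-r_{-\ep}(\tau;u)$ is $1$ for $i\leq u<j$
and $0$ otherwise, and $r(\tau^{ij};u,v)$ is $1$ for $i\leq u\leq v<j$ and $0$
otherwise. So all ranks of $\tau^{ij}$ are bounded by those of $\tau^{st}$.
Since the axis of $x_{st}$ lies in $\Lambda\subseteq Y_\gamma$, the claim
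follows from \eqref{ranks}.

(2) Some generator has a non-zero restriction to the plane. This restriction
vanishes on both axes, so each of its monomials is divisible by $xx'$.
\end{proof}

\begin{prop} \label{necA}
The clan $\gamma$ satisfies {\rm(A)}.
\end{prop}

\begin{proof}
Assume that it does not. After reversing $\gamma$ if necessary, there are arcs
$P=(a,c)$ and $Q=(b,d)$ and a block $Z$ ending at a position $z$ with
$$
a<z<b<c<d.
$$
By Proposition~\ref{patterns} we may assume that $\gamma$ has no other blocks,
so that $d=n$. We may also assume that $Z$ has type $+$. We choose the
orientation with
$$
\tau_a=\tau_z=\tau_d=+,\qquad\tau_b=\tau_c=-.
$$
By Lemma~\ref{axes}(1), the axes of $x_{ab}$, $x_{zc}$, $x_{zb}$ and $x_{bd}$
lie in $Y_\gamma$.

A general point $F$ of the plane of $x_{ab}$ and $x_{zc}$ belongs to the orbit
of a clan with the arcs $(a,b)$ and $(z,c)$. Hence $r_-(F;z)=r_-(\gamma;z)+1$
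and $F\notin Y_\gamma$. By Lemma~\ref{axes}(2) there is a generator $f_1$ of
degree $m(\eta_a-\eta_b)+m'(\eta_z-\eta_c)$ with $m,m'\geq1$.
Its weight is $m(\chi_P-\chi_Q)+m'(\chi_Z-\chi_P)$, which must be
$\chi_Z-\chi_Q$ by Lemma~\ref{weights}.

Next let $F$ be the point with $x_{zb}=x_{bd}=1$ and all other coordinates zero.
Then $g_z=e_z+e_b$ and $g_b=e_b+e_d$, so
$$
\pi_+(g_z)=e_z=g_z-g_b+g_d\notin F_{d-1}.
$$
As $r(\gamma;z,d-1)=0$, we get $F\notin Y_\gamma$. This yields a generator $f_2$
of degree $l(\eta_z-\eta_b)+l'(\eta_b-\eta_d)$ with $l,l'\geq1$.
Its weight is $l(\chi_Z-\chi_Q)$, hence $\chi_Z-\chi_Q$.

Finally, if $Z$ is an arc $(y,z)$, then $\tau_y=-$. By $(*)$, the non-zero points
$F$ of the axis of $x_{yd}$ satisfy $r(F;z,d-1)=1$ and so lie outside $Y_\gamma$.
Thus in this case there is a generator $f_3$ whose degree is a positive multiple
of $\eta_y-\eta_d$. Again its weight is $\chi_Z-\chi_Q$.

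These generators are distinct: the degree of $f_1$ involves $\eta_a$, the degree
of $f_2$ involves $\eta_z$ but not $\eta_a$, and the degree of $f_3$ involves
neither. We have found two generators of weight $\chi_Z-\chi_Q$ if $Z$ is a
sign, and three if $Z$ is an arc. By \eqref{table}, the number $c(Z,Q)$ equals
$1$ and $2$, respectively. This contradicts Lemma~\ref{weights}.
\end{proof}

\begin{prop} \label{necB}
The clan $\gamma$ satisfies {\rm(B)}.
\end{prop}

\begin{proof}
Assume that it does not. By Proposition~\ref{patterns} and the two symmetries,
we may assume that $\gamma$ consists of the arc $P=(1,n)$, a block $A$ of type
$+$, and blocks $B$, $C$ of type $-$ such that $A\prec B$, $A\prec C$ and
$t(B)<t(C)$. We choose the orientation which is $+$ at all left ends, and put
$$
a=s(A),\qquad b=t(B),\qquad c=t(C).
$$
Then $1<a<b<c<n$, $\tau_1=\tau_a=+$ and $\tau_b=\tau_c=\tau_n=-$.
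By Lemma~\ref{axes}(1), the axes of $x_{1c}$ and $x_{ab}$ lie in $Y_\gamma$.
A general point $F$ of their plane satisfies $r(F;a,b-1)=2$, by $(*)$.
On the other hand $r(\gamma;a,b-1)=1$, because $A$ ends before $b$, while $B$ and
$C$ start after $a$. Hence Lemma~\ref{axes}(2) gives a generator of weight
$$
m(\chi_P-\chi_C)+m'(\chi_A-\chi_B),\qquad m,m'\geq1,
$$
which is impossible by Lemma~\ref{weights}.
\end{proof}

\section{Equations of the orbit closures}

It remains to prove that $Y_\gamma$ is lci whenever $\gamma$ satisfies (A) and
(B). We begin with a standard reduction (compare \cite{McG}).

Suppose that $r(\gamma;m,m)=0$ for some $0<m<n$. Then $\gamma$ is the
concatenation of two shorter clans $\gamma'$ and $\gamma''$, which also satisfy
(A) and (B). For $F\in\CO_\gamma$ the subspace $V'=F_m$ is stable under $\pi_+$.
Its $K$-orbit is a product of two Grassmannians, and its stabilizer $H$ is a
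parabolic subgroup of $K$. The flags whose $m$-th term lies in this orbit form
the closed subvariety $K\times^H(\Fl(V')\times\Fl(V/V'))$ of $\Fl(V)$.
The group $H$ acts on the fibre through its surjection onto the product of the
groups defined for $V'$ and $V/V'$ as $K$ is for $V$. Therefore
$$
Y_\gamma\simeq K\times^H(Y_{\gamma'}\times Y_{\gamma''}),
$$
and this variety is lci if $Y_{\gamma'}$ and $Y_{\gamma''}$ are.

The case $n=1$ is trivial. So by induction we may assume for the rest of the
section that $\gamma$ satisfies (A) and (B), that $n\geq2$, and that
\begin{equation} \label{indec}
r(\gamma;m,m)>0\qquad\text{for }0<m<n.
\end{equation}
In particular, $1$ is a left end and $n$ is a right end.
We call an arc $(s,t)$ \emph{outer} if all positions $1,\ldots,s$ are left ends
and all positions $t,\ldots,n$ are right ends. All other blocks are called
\emph{inner}. Let $k$ be the number of outer arcs.
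Observe that (A) can be restated as follows: if $(a,c)$ and $(b,d)$ are arcs with
$a<b<c<d$, then $a,\ldots,b$ are left ends and $c,\ldots,d$ are right ends.

\begin{lem} \label{outer}
We have $k\geq1$. The outer arcs have the left ends $1,\ldots,k$ and the right
ends $n-k+1,\ldots,n$, so each of them covers all inner blocks.
If two arcs cross, then both are outer.
\end{lem}

\begin{proof}
Consider the arc $(1,t)$, and let $m\geq t$ be maximal such that $t,\ldots,m$ are
right ends. If $m<n$, then \eqref{indec} gives an arc $(s,u)$ with $s\leq m<u$.
Necessarily $1<s<t<u$, so $t,\ldots,u$ are right ends by (A). This contradicts
the choice of $m$. Hence $m=n$ and the arc $(1,t)$ is outer.

Let $(s',t')$ be an outer arc and let $s<s'$. Then $s$ is the left end of an arc
$(s,u)$ with $u>s'$. Either $u>t'$, or the two arcs cross and $u,\ldots,t'$ are
right ends by (A). In both cases $(s,u)$ is outer. So the left ends of the outer
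arcs are $1,\ldots,k$, and the claim about right ends follows by reversal.

An outer arc cannot cross an inner one, as it covers it. Suppose that two inner
arcs $B\prec C$ cross. By (A), the positions $t(B),\ldots,t(C)$ are right ends.
Since $B$ is not outer, some block $A$ ends before $s(B)$ or starts after $t(C)$.
Such a block is inner. Then $A$, $B$, $C$ form a fork covered by an outer arc,
contrary to (B).
\end{proof}

We define a permutation $w$ of $\{1,\ldots,k\}$ by requiring that the outer arcs
are $(u,n+1-w(u))$ for $1\leq u\leq k$. The pairs of crossing arcs correspond to
the inversions of $w$, whose number we denote by $\ell(w)$.
Let $n_\ep$ be the number of pairs $(A,B)$ of blocks such that $A$ has type
$-\ep$, $B$ has type $\ep$ and $t(A)<s(B)$.
By Lemma~\ref{normal} and \eqref{table},
\begin{equation} \label{codim}
\codim Y_\gamma=\ell(w)+n_++n_-.
\end{equation}
We put $d_\ep=\dim V_\ep$ and note that $k\leq d_\ep$.

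\begin{lem} \label{signs}
We have $n_\ep\leq1$. If $n_\ep=0$, then the inequalities
$r_\ep(F;i)\leq r_\ep(\gamma;i)$, $0\leq i\leq n$, hold for all flags $F$.
If $n_\ep=1$, then $r_\ep(\gamma;d_\ep)=d_\ep-1$ and these inequalities are
equivalent to the one with $i=d_\ep$.
\end{lem}

\begin{proof}
Consider the word of length $n$ whose $i$-th letter is
$r_\ep(\gamma;i)-r_\ep(\gamma;i-1)$. This letter is $1$ if a block of type $\ep$
starts at $i$. Otherwise it is $0$, and a block of type $-\ep$ ends at $i$.
Hence $n_\ep$ is the number of subwords $01$, where the letters of a subword need
not be adjacent. If $n_\ep\geq2$, then the first $0$, the last $1$ and one more
letter form a subword $001$ or $011$. The three corresponding blocks form a fork.
They are inner, since no block ends before an outer arc starts, or starts after
it ends. This contradicts (B) and Lemma~\ref{outer}.

Thus the word is $1^{d_\ep}0^{n-d_\ep}$ if $n_\ep=0$, and
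$1^{d_\ep-1}\,0\,1\,0^{n-d_\ep-1}$ if $n_\ep=1$. It remains to observe that
$r_\ep(F;i)\leq\min(i,d_\ep)$ for any flag $F$.
\end{proof}

\begin{lem} \label{implied}
Let $F$ be a flag with $r_\ep(F;m)\leq r_\ep(\gamma;m)$ for all $\ep$ and $m$.
Then $r(F;i,j)\leq r(\gamma;i,j)$ for all $i\leq j$ such that $i\geq k$ or
$j\leq n-k$.
\end{lem}

\begin{proof}
Let $m$ be the maximum of $i$ and of the right ends $t\leq j$ of the arcs $(s,t)$
with $s\leq i$. Then $i\leq m\leq j$, and by \eqref{diag},
$$
r(F;i,j)\leq r(F;m,m)\leq r(\gamma;m,m).
$$
So it is enough to show that any arc $(s,t)$ with $s\leq m<t$ satisfies $s\leq i$
and $t>j$. If $s>i$, then $m>i$ is the right end of an arc $(s',m)$ with
$s'\leq i<s<m<t$. These two arcs cross, so they are outer by Lemma~\ref{outer}.
Then $i<s\leq k$ and $j\geq m>n-k$, contrary to the assumption.
Hence $s\leq i$, and $t>j$ follows from the definition of $m$.
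\end{proof}

The remaining rank conditions are those of a matrix Schubert variety.
Let $\BM(k)$ be the space of $k\times k$-matrices, and let $M_w$ be the
permutation matrix with the entries $1$ at the places $(u,w(u))$.
The matrix Schubert variety $X_w\subseteq\BM(k)$ consists of the matrices whose
upper left $i\times j$-submatrix has rank at most that of the same submatrix of
$M_w$, for all $i$ and $j$. It is irreducible of codimension $\ell(w)$
\cite{Ful}. We need the following result of Hsiao \cite{Hsi} and of \'Ulfarsson
and Woo \cite[Corollary~6.3]{UW}, in the form stated and reproved by Gao and Yong
\cite{GY}.

\begin{thm} \label{matrix}
The ideal of $X_w$ is generated by $\ell(w)$ polynomials if and only if the
permutation $w$ avoids $1342$, $1423$ and $1432$.
\end{thm}

Our permutation $w$ satisfies this condition. Indeed, in an occurrence of any of
the three permutations, the arc given by the first entry would cover the other
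three arcs, and these would form a fork.

Let $G\subseteq V^n$ be the open set of ordered bases, and let
$\widetilde Y\subseteq G$ be the preimage of $Y_\gamma$. The map $G\to\Fl(V)$ is
a locally trivial bundle with smooth irreducible fibre. Hence $\widetilde Y$ is
irreducible, its codimension is given by \eqref{codim}, and it is lci if and only
if $Y_\gamma$ is. Together with Propositions~\ref{necA} and~\ref{necB}, the next
result therefore completes the proof of Theorem~\ref{main}.

\begin{prop} \label{equations}
The ideal of $\widetilde Y$ in $\BC[G]$ is generated by $\ell(w)+n_++n_-$
elements.
\end{prop}

\begin{proof}
For $g=(g_1,\ldots,g_n)\in G$, let $\Phi(g)\in\BM(k)$ be the matrix whose
$(u,v)$-entry is the coefficient of $g_{n+1-v}$ in the expansion of $\pi_+(g_u)$
in the basis $g$. If $F$ is the flag determined by $g$ and $i,j\leq k$, then the
upper left $i\times j$-submatrix of $\Phi(g)$ has rank $r(F;i,n-j)$.
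We fix a basis $g^0$ adapted to $\gamma$ and note that $\Phi(g^0)=M_w$.
For each $\ep$ with $n_\ep=1$ we put
$$
f_\ep(g)=\det\bigl(\pi_\ep(g_1),\ldots,\pi_\ep(g_{d_\ep})\bigr),
$$
the determinant being taken in a fixed basis of $V_\ep$.
The map $\Phi$ and these $e=n_++n_-$ functions define a morphism
$$
\Psi:G\to\BM(k)\times\BC^e.
$$
Let $\CZ$ be the scheme-theoretic preimage of $X_w\times\{0\}$.
By \eqref{ranks} and Lemmas~\ref{signs} and~\ref{implied}, its underlying set is
$\widetilde Y$. By Theorem~\ref{matrix}, it is defined by $\ell(w)+e$ equations,
and this number is its codimension. Hence $\CZ$ is Cohen--Macaulay and
irreducible. To prove that it is reduced, it suffices to do so near $g^0$.
This will follow once we know that $\Psi$ is smooth at $g^0$, that is, that its
differential at $g^0$ is surjective.

Let $h\in\GL_k$ act on $G$ by replacing $g_u$ with
$\sum_{v\leq k}h_{uv}g_v$ for $u\leq k$, and leaving the other vectors unchanged.
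Since $2k\leq n$ and $k\leq d_\ep$, we have
$$
\Phi(h\cdot g)=h\,\Phi(g),\qquad f_\ep(h\cdot g)=\det(h)\,f_\ep(g).
$$
Thus $\Psi(h\cdot g^0)=(hM_w,0)$, and the image of the differential contains
$\BM(k)\times\{0\}$. By Lemma~\ref{signs}, the matrix defining $f_\ep$ has corank
one at $g^0$, so the differential of $f_\ep$ at $g^0$ is non-zero.
Moreover, $f_\ep$ depends only on the factor $V_\ep^n$ of $V^n=V_+^n\times V_-^n$.
Hence the differentials of the $e$ functions $f_\ep$ are linearly independent,
and the image of the differential of $\Psi$ projects onto $\BC^e$.
Consequently this image is the whole of $\BM(k)\times\BC^e$.
\end{proof}

\end{document}
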